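\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\OBV}{O_{\mathrm{BV}}}
\newcommand{\DBV}{\Delta_{\mathrm{BV}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{A short proof of the trace theorem for chiral Weyl algebras}
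\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gui's theorem that the trace map of a chiral Weyl algebra on a compact Riemann surface is a quasi-isomorphism onto the BV algebra of zero modes. The Szeg\H{o} kernel is used twice. Its exponential identifies the chiral chain complex with that of a commutative algebra, with a BV operator added to the differential. The kernel itself then gives a homotopy which reduces the commutative case to the unit chiral algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The chiral homology of Beilinson and Drinfeld \cite{BD} is a derived version of the space of coinvariants of a two-dimensional chiral field theory. For a free theory, the Batalin--Vilkovisky (BV) formalism predicts that integrating out the nonzero modes identifies chiral chains with functions of the zero modes. Motivated by Costello's construction of the Witten genus \cite{CoW}, Gui and Li \cite{GL} realized this by an explicit trace map on elliptic curves. Gui \cite{Gui} extended it to all genera.

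Let $X$ be a compact Riemann surface, and let $E$ be a holomorphic Hermitian super vector bundle on $X$ with an even symplectic pairing $E\otimes E\to\omega_X$. Write $\cA_E$ for its chiral Weyl algebra, and $(\OBV,\DBV)$ for the BV algebra of polynomial functions on the harmonic forms $\HH(X,E)$. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Gui}.

\begin{thm}[=Theorem \ref{main}]\label{intro}
Wick contraction with the Szeg\H{o} kernel, followed by evaluation on harmonic fields and regularized integration, defines a chain map
$$
\Tr:(\tilde C^{\mathrm{ch}}(X,\cA_E)_{\cQ},d^{\mathrm{ch}})\longrightarrow(\OBV,-\DBV),
$$
and this map is a quasi-isomorphism.
\end{thm}

The source is the full chiral chain complex used in \cite{Gui}, and the map is Gui's (Remark \ref{same}). In \cite{Gui} the map is built by writing sections of $\cA_E$ as iterated products of linear fields. Independence of the presentation is proved by splitting the propagator in coordinates and using a chiral Wick theorem. For the quasi-isomorphism, \cite{Gui} refers to an argument in \cite{GL}, which draws on other models of chiral homology from \cite{BD}. Zuevsky \cite{Zu} treats a class of purely odd bundles along similar lines.

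Our proof has two steps. Let $\cB=\Sym(E\otimes\cD_X)$ and let $P$ be the Szeg\H{o} kernel. First, we twist the product of $\cB$ by $e^P$ and its Dolbeault operator by a BV operator $\Lambda$. The universal property of $\cA_E$ shows that the result is $\cA_E$. This gives an \emph{isomorphism} of complexes
$$
(\tilde C^{\mathrm{ch}}(X,\cA_E)_{\cQ},d^{\mathrm{ch}})\simeq(\tilde C^{\mathrm{ch}}(X,\cB)_{\cQ},d^{\mathrm{ch}}-\Lambda),
$$
with no presentations or changes of coordinates to check. Second, we use $P$ to move one linear field of a chain to a new point. This homotopy shows that a class of positive polynomial degree vanishes if all its derivatives along the zero modes vanish. The theorem follows by induction on the degree.

Two results are quoted from \cite{BD}: the existence of the chiral envelope with its PBW theorem, and the trace on the unit chiral algebra. Both are already needed to define the map in \cite{Gui}. We do not use the computations of chiral homology for symmetric algebras and envelopes in \cite[4.6, 4.8]{BD}, nor any lemma of \cite{Gui}.

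The ideas behind both steps have earlier sources. Twisting a commutative algebra by the exponential of a propagator is Borcherds' bicharacter construction \cite[Theorem 4.2]{Bo}, extended to the super case in \cite{An}. Conjugating a BV operator by such an exponential is standard in effective field theory \cite{CoR}. Our homotopy is a chain-level form of the Ward identity, or of Zhu's recursion \cite{Zh}, and is modelled on the usual extension of a contracting homotopy to symmetric powers. Our contribution is to carry out these two constructions directly on the chiral chain complex.

\section{Conventions}

\begin{itemize}
\item The surface $X$ is compact and connected, and sheaves are analytic. A $\cD$-module is a right module unless stated otherwise. The superscripts $l$ and $r$ denote passage to the left and right module. The Spencer complex $\DR$ lies in degrees $\le0$.
\item For a finite set $T$, the symbol $(*\Delta_T)$ allows poles of finite order along the diagonals of $X^T$. A surjection $I\twoheadrightarrow T$ gives an embedding $\Delta^{(I/T)}:X^T\to X^I$. We write $F_{\cQ}=F\otimes_{\cO}\cQ$, where $\cQ=(\Omega^{0,\bullet},\dbar)$.
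\item The Koszul sign rule applies to degree and to parity. Commutators and symmetry are meant in the graded sense. Thus $\langle a,b\rangle=-(-1)^{|a||b|}\langle b,a\rangle$ on $E$.
\item The product of the unit chiral algebra $\omega=\omega_X$ is normalized by $\mu_\omega\big(\frac{dz_1\boxtimes dz_2}{z_1-z_2}\big)=dz$. The symbol $\int_X$ means $\frac{i}{2\pi}$ times the usual integral. Another constant would rescale $\DBV$, which is undone by rescaling the variables of $\OBV$.
\end{itemize}

\section{Chiral Weyl algebras}

In this section we recall the algebras $\cB$ and $\cA_E$ and introduce the contraction operators.

\subsection{The commutative algebra}
Put $\cL=E\otimes_{\cO_X}\cD_X$, $R=\Sym\cL^l$ and $\cB=R^r$. We call the polynomial degree the \emph{weight}. Given a coordinate $z$ and a homogeneous holomorphic frame $\epsilon_a$ of $E$, the algebra $R$ is freely generated over $\cO_X$ by $\phi_{a,j}=\partial_z^j(\epsilon_a/dz)$, $j\ge0$.

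For a chiral algebra $\cA$ and a nonempty finite set $T$, let
$$
M_T(\cA)=(\cA[1])^{\boxtimes T}(*\Delta_T)_{\cQ}.
$$
Let $T'$ be obtained from $T$ by merging two elements $s,t$ into one element $r$. The chiral product and restriction of forms give
$$
\mu_{\cA}^{st}:M_T(\cA)\to\Delta_*M_{T'}(\cA).
$$
Forms on $X^T$ act on the target through their holomorphic Taylor expansion normal to the diagonal, and $\mu^{st}_{\cA}$ is $\cQ_{X^T}$-linear. When $\cA=\cB$ we write simply $M_T$ and $\mu^{st}$.

The product of $\cB$ is defined as follows. Let $N$ be the left module $(R^{\boxtimes T})_{\cQ}$ with poles allowed along every diagonal except $\Delta_{st}$. Up to the shift, $\mu^{st}$ is the composite
\begin{equation}\label{product}
N^r(*\Delta_{st})\xrightarrow{\ \mathrm{id}\otimes\mu_\omega\ }\Delta_*(\Delta^*N)^r\longrightarrow\Delta_*M_{T'}.
\end{equation}
The first arrow is natural in $N$ and kills $N^r$. The second restricts forms and multiplies the factors $s$ and $t$.

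\subsection{Contractions}
For $e\in\Omega^{0,\bullet}(X,E)$, let $\partial_e$ be the $\cQ$-linear and $\cD$-linear derivation of $\cB_{\cQ}$ with $\partial_e(b)=\langle e,b\rangle$ for $b\in E$. Locally,
$$
\partial_e=\sum_{a,j}\partial_z^j\big(\langle e,\epsilon_a\rangle/dz\big)\frac{\partial}{\partial\phi_{a,j}}.
$$
On $M_T$ we write $\partial_e^t$ for its action on the factor $t$, and $\partial_e=\sum_t\partial^t_e$.

Put $T_+=\{0\}\sqcup T$, where $0$ is a new element. For a kernel $K=e\boxtimes e'$, distinct $s,t\in T$, and a section $m$ of $M_T$, define
$$
K_{st}(m)=\partial_e^s\partial^t_{e'}m\in M_T,\qquad
K_t^\sharp(m)=e\boxtimes\partial^t_{e'}m\in M_{T_+}.
$$
In the second formula $e$ is placed at the new point, using $E\subset\cB$. Both expressions are holomorphic differential operators in $K$. They therefore make sense for every $K\in\Omega^{0,\bullet}(X^2,E\boxtimes E(*\Delta))$.

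All these operators are $\cD_{X^T}$-linear. The $\partial_e^t$ and $K_{st}$ are $\cQ$-linear, lower the weight and commute with one another, and
$$
[\dbar,\partial^t_e]=\partial^t_{\dbar e},\qquad[\dbar,K_{st}]=(\dbar K)_{st}.
$$

\begin{lem}\label{leibniz}
Up to the Koszul sign for exchanging the two operators,
\begin{gather*}
\mu^{st}(\partial_e^s+\partial_e^t)=\partial_e^r\mu^{st},\qquad
\mu^{st}(K_{su}+K_{tu})=K_{ru}\mu^{st},\\
\mu^{st}(K^\sharp_s+K^\sharp_t)=K^\sharp_r\mu^{st},
\end{gather*}
where $u\ne s,t$. The operators involving neither $s$ nor $t$ commute with $\mu^{st}$.
\end{lem}

\begin{proof}
None of these operators has a pole along $\Delta_{st}$. So they pass through the first arrow of \eqref{product} by naturality. They pass through the second by the Leibniz rule in $R$.
\end{proof}

\subsection{The chiral envelope}
Let $\cL^\flat=\cL\oplus\omega$ be the Lie* algebra in which $\omega$ is central and $[a\boxtimes b]=\langle a,b\rangle\in\omega\subset\Delta_*\omega$ for $a,b\in E$. The chiral Weyl algebra $\cA_E\supset\cL^\flat$ is its twisted chiral envelope. We need the following two properties \cite[3.7.1, 3.7.20, 3.8.1]{BD}.

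\begin{itemize}
\item[(U)] Let $\cA'$ be a unital chiral algebra. A Lie* morphism $\cL^\flat\to\cA'$ which is the unit on $\omega$ extends uniquely to a morphism $\cA_E\to\cA'$.
\item[(PBW)] Give $\cA_E$ the smallest multiplicative filtration with $\omega$ in level $0$ and $\cL$ in level $1$. Then $\cL\to\gr_1\cA_E$ extends to an isomorphism of chiral algebras $\cB\simeq\gr\cA_E$.
\end{itemize}

\section{Chiral homology and trace map}

We now describe the source and the target of the trace map.

\subsection{Chiral homology}
For a nonempty finite set $I$ and a quotient $T$ of $I$, put
$$
F(I,T)=\Gamma\big(X^I,\DR(\Delta_*^{(I/T)}M_T(\cA))\big),\qquad F(I)=\bigoplus_TF(I,T).
$$
A surjection $I\twoheadrightarrow J$ gives transition maps $F(J,T)\to F(I,T)$. The chiral chain complex \cite[4.2]{BD} is
$$
C(\cA):=\tilde C^{\mathrm{ch}}(X,\cA)_{\cQ}=\operatorname*{hocolim}_IF(I).
$$
Explicitly, it is the sum of the $F(I_0)[p]$ over strings of surjections $I_p\twoheadrightarrow\dots\twoheadrightarrow I_0$. Its differential is
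$$
d=d^{\mathrm{ch}}=d_{\DR}+\dbar+d_\mu+d_{\mathrm{ho}},
$$
where $d_\mu=\sum_{\{s,t\}}\mu_{\cA}^{st}$ and $d_{\mathrm{ho}}$ is the bar differential. A family of $\cD$-linear operators on the $M_T(\cA)$, natural for bijections of $T$, acts on $C(\cA)$ and commutes with $d_{\DR}$ and $d_{\mathrm{ho}}$.

Since the $X^I$ are compact, $C(\cB)=\bigoplus_{k\ge0}C_k$ splits by total weight, and $C_0=C(\omega)$. For this last complex we quote the following result \cite[4.3.3]{BD}, which expresses the contractibility of the Ran space.

\begin{itemize}
\item[(T)] There is a canonical quasi-isomorphism $\tr_\omega:C(\omega)\to\CC$. On smooth top-degree forms on $X^n$ it is a nonzero constant times the integral.
\end{itemize}
On forms with poles, $\tr_\omega$ is the regularized integral \cite[Section 2.3]{GL}.

Filter $C(\cA)$ by the subcomplexes where $|T|\le n$. The differential $d_\mu$ vanishes on the graded pieces $\gr_nC(\cA)$. Put $[n]=\{1,\dots,n\}$ and $V_n=F([n],[n])$. The next lemma is standard \cite[4.2]{BD}; we include its proof.

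\begin{lem}\label{cousin}
For the differential $d_{\DR}+\dbar$, every transition map is a quasi-isomorphism. The map $H(V_n)\to H(\gr_nC(\cA))$ is surjective.
\end{lem}

\begin{proof}
Locally, direct image under a closed embedding adjoins polynomials in the normal vector fields. This tensors the Spencer complex with a Koszul resolution of $\CC$. The sheaves involved are fine, so the first claim follows.

The complex $\gr_nC(\cA)$ is the space of $S_n$-coinvariants of the homotopy colimit of $F(I,[n])$ over all surjections $I\twoheadrightarrow[n]$. In this diagram the identity of $[n]$ is an initial object and all arrows are quasi-isomorphisms. Hence $H(\gr_nC(\cA))=H(V_n)_{S_n}$.
\end{proof}

\subsection{The BV algebra and the Szeg\H{o} kernel}
Let $\HH=\HH^0\oplus\HH^1$ be the harmonic forms in $\Omega^{0,\bullet}(X,E)$. By Serre duality there are homogeneous bases $u_\alpha$ of $\HH^0$ and $v_\alpha$ of $\HH^1$ with $\int_X\langle v_\alpha,u_\beta\rangle=\delta_{\alpha\beta}$. Let $\OBV$ be the graded algebra of polynomial functions on $\HH$, and write $\partial_e$ also for the derivative along $e\in\HH$. The BV operator is
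$$
\DBV=\sum_\alpha\partial_{u_\alpha}\partial_{v_\alpha}.
$$
Let $\sigma$ exchange the two factors of $X^2$, and put $\Pi=(1+\sigma)\sum_\alpha u_\alpha\boxtimes v_\alpha$.

\begin{lem}\label{szego}
There is an even symmetric $P\in\Omega^{0,0}(X^2,E\boxtimes E(*\Delta))$ such that $\dbar P=\Pi$ and, for every local holomorphic section $b$ of $E$,
\begin{equation}\label{pole}
\langle P(z_1,z_2),b(z_2)\rangle=\frac{b(z_1)\,dz_2}{z_2-z_1}+\text{smooth terms}.
\end{equation}
Here the pairing is taken with the second leg of $P$.
\end{lem}

\begin{proof}
Condition \eqref{pole} prescribes the residue of a simple pole, so it has local meromorphic solutions whose differences are holomorphic. Patch them by a partition of unity. Then $\dbar P$ is smooth and closed. By the K\"unneth formula, we can subtract a smooth section to arrange $\dbar P\in\HH\otimes\HH$. Since the pairing is skew, $\sigma$ preserves \eqref{pole}, and we may symmetrize $P$.

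Now $\dbar P=(1+\sigma)\sum u_\alpha\boxtimes v'_\alpha$ for some $v'_\alpha\in\HH^1$. Apply Stokes' theorem to $\langle P(z_1,\cdot),u_\beta\rangle$ outside a shrinking disc about $z_1$. This gives $\sum_\alpha u_\alpha\int_X\langle v'_\alpha,u_\beta\rangle=u_\beta$, so $v'_\alpha=v_\alpha$.
\end{proof}

These are the properties of the Szeg\H{o} kernel \cite{Fay} used in \cite{Gui}. We fix any $P$ which has them. By \eqref{pole} and skew-symmetry, holomorphic sections $a,b$ of $E$ satisfy
\begin{equation}\label{ope}
P_{12}(a\boxtimes b)=\frac{\langle a,b\rangle\boxtimes dz_2}{z_1-z_2}+\text{smooth terms}.
\end{equation}

\section{Construction of the trace map}

We first reduce to the commutative algebra $\cB$, then construct a homotopy on $C(\cB)$, and finally prove Theorem \ref{intro}.

\subsection{Normal ordering map}
Define the following operators on $M_T$:
\begin{gather*}
G_T=\exp\sum_{\{s,t\}\subset T}P_{st},\qquad \mu_P^{st}=\mu^{st}e^{P_{st}},\\
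\Lambda=\sum_\alpha\partial_{u_\alpha}\partial_{v_\alpha},\qquad
\Lambda_t=\sum_\alpha\partial^t_{u_\alpha}\partial^t_{v_\alpha}.
\end{gather*}
The exponentials are locally finite sums, since $P_{st}$ lowers the weight, and $G_T$ is invertible. It is the sum over Feynman graphs without self-loops. By Lemma \ref{leibniz}, the operators $\partial_e$ for $e\in\HH$ commute with $\dbar$ and with every $\mu^{st}$. Hence so does $\Lambda$.

\begin{lem}\label{conj}
We have
$$
G_{T'}\,\mu_P^{st}=\mu^{st}\,G_T,\qquad
G_T\Big(\dbar-\sum_t\Lambda_t\Big)=(\dbar-\Lambda)\,G_T.
$$
\end{lem}

\begin{proof}
Split off the factor $e^{P_{st}}$ from $G_T$. By Lemma \ref{leibniz}, the remaining factor becomes $G_{T'}$ when moved past $\mu^{st}$. This is the first identity. The second follows from
$$
\dbar\,G_T=G_T\Big(\dbar+\sum_{\{s,t\}}\Pi_{st}\Big),\qquad
\Lambda=\sum_t\Lambda_t+\sum_{\{s,t\}}\Pi_{st}.\qedhere
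$$
\end{proof}

\begin{prop}\label{normal}
There is a $\cD$-linear and $\cQ$-linear isomorphism $w:(\cA_E)_{\cQ}\to\cB_{\cQ}$ which is the identity on $\cL^\flat$, carries $\dbar$ to $\dbar-\Lambda$, and carries the chiral product to $\mu_P$.
\end{prop}

\begin{proof}
The operator $\Lambda$ is $C^\infty$-linear. It preserves each finite rank subbundle of $\cB$ obtained by bounding the weight and the order $j$ of the derivatives. Since $X$ is a curve, $\dbar-\Lambda$ is a new holomorphic structure on each of these bundles. Let $\cA'\subset\cB\otimes C^\infty_X$ be the kernel of $\dbar-\Lambda$. It is a $\cD$-submodule and a union of holomorphic vector bundles, and
$$
\cA'_{\cQ}=(\cB_{\cQ},\dbar-\Lambda).
$$
As $\Lambda$ lowers the weight by $2$, we have $\cL^\flat\subset\cA'$, and $\gr\cA'=\cB$ for the filtration by weight.

The product $\mu_P$ is skew because $P$ is symmetric. Lemma \ref{conj} with $|T|\le3$ transports the Jacobi identity from $\mu$ to $\mu_P$. It also shows that $\dbar-\Lambda$ is a derivation of $\mu_P$. So $(\cA',\mu_P)$ is a chiral algebra. It has unit $\omega$, because $P_{12}$ vanishes when either factor lies in $\omega$.

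By \eqref{ope}, $\mu_P(a\boxtimes b)=\langle a,b\rangle$ for $a,b\in E$. Thus $\cL^\flat\subset\cA'$ is a Lie* morphism, and (U) extends it to $w:\cA_E\to\cA'$. Since $\mu_P-\mu$ lowers the weight, $w$ is filtered and $\gr\cA'=\cB$ as chiral algebras. By (PBW), $\gr w$ is a unital endomorphism of $\cB$ fixing $\cL$, so it is the identity. Hence $w$ is an isomorphism. Extend it $\cQ$-linearly.
\end{proof}

\begin{cor}\label{wick}
The maps $\cW=G_T\circ w^{\boxtimes T}:M_T(\cA_E)\to M_T$ give an isomorphism of complexes
$$
\cW:(C(\cA_E),d)\xrightarrow{\ \sim\ }(C(\cB),d-\Lambda).
$$
\end{cor}

\begin{proof}
These maps are $\cD$-linear isomorphisms, natural for bijections of $T$. By Proposition \ref{normal} and $\cQ$-linearity, $w^{\boxtimes T}$ carries $\dbar$ to $\dbar-\sum_t\Lambda_t$ and $\mu^{st}_{\cA_E}$ to $\mu_P^{st}$. Now apply Lemma \ref{conj}.
\end{proof}

\subsection{A homotopy for the commutative algebra}
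In this subsection $C(\cB)=\bigoplus C_k$ carries the undeformed differential $d$. For $e\in\HH$, the operator $\partial_e:C_k\to C_{k-1}$ commutes with $d$.

\begin{prop}\label{ward}
Let $k\ge1$ and $c\in H(C_k)$. If $\partial_ec=0$ for all $e\in\HH$, then $c=0$.
\end{prop}

\begin{proof}
For a kernel $K$, put $K^\sharp=\sum_{t\in T}K_t^\sharp$. Being $\cD_{X^T}$-linear, it induces maps $F(I,T)\to F(I_+,T_+)$, with no vector field inserted in the new direction. They commute with $d_{\DR}$ and with the transition maps. Applying $I\mapsto I_+$ to strings of surjections, we obtain an operator $K^\sharp$ on $C_k$ which commutes with $d_{\DR}$ and $d_{\mathrm{ho}}$. In the same way, $\iota_e(m)=e\boxtimes m$ defines an operator on $C(\cB)$. For $e\in\HH$ it commutes with $d$, because $\dbar e=0$ and no pole is created at the new point.

We compute $[d,P^\sharp]$. The term $\dbar$ contributes $\pm\Pi^\sharp$. The products $\mu^{st}$ with $s,t\in T$ contribute nothing, by Lemma \ref{leibniz}. If $u\ne t$, then $P_u^\sharp m$ has no pole along $z_0=z_t$, so $\mu^{0t}P^\sharp_u=0$. Therefore
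\begin{equation}\label{homotopy}
[d,P^\sharp]=\Phi\pm\Pi^\sharp,\qquad\Phi=\sum_{t\in T}\mu^{0t}P_t^\sharp .
\end{equation}
The operator $\Pi^\sharp$ is a linear combination of the $\iota_e\partial_{e'}$ with $e,e'\in\HH$. So $\Phi$ is a chain map and $\Phi c=0$ in homology. It remains to show that $\Phi$ is a quasi-isomorphism of $C_k$.

The map $\Phi$ adds a point and then merges it with an old one, so it preserves the filtration by $|T|$. This filtration is exhaustive and starts at $1$. It is thus enough to prove that $\Phi$ acts on each $H(\gr_nC_k)$ by $\pm k$. By Lemma \ref{cousin} we may test this on a cycle $m\in V_n$ of weight $k$. Put $T=[n]$.

The terms $\mu^{0t}P_t^\sharp m$ lie in distinct summands $F_t$ of $F(T_+)$, where $F_t$ corresponds to the surjection $T_+\to T$ sending $0$ to $t$. Each is therefore a cycle for $d_{\DR}+\dbar$. Let $j_t:V_n\to F_t$ be the transition map. It has a left inverse $\rho_t:F_t\to V_n$, namely integration over $z_0$. This chain map discards polyvectors with a component in the $z_0$ direction and then applies $\Delta_*M_T\to\Delta_*M_T/(\Delta_*M_T)\partial_{z_0}=M_T$. Since $j_t$ is a quasi-isomorphism, a cycle $y\in F_t$ is homologous to $j_t\rho_ty$. In the homotopy colimit, $j_t\rho_ty$ is in turn homologous to $\rho_ty$. Hence
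$$
[\Phi m]=\sum_t[\rho_t\mu^{0t}P^\sharp_tm]\quad\text{in }H(\gr_nC_k).
$$

Finally, $\rho_t\mu^{0t}$ is the residue at $z_0=z_t$. By \eqref{pole},
$$
P_t^\sharp=-\sum_{a,j}\frac{j!\,\phi_{a,0}(z_0)\,dz_0}{(z_0-z_t)^{j+1}}\boxtimes\frac{\partial}{\partial\phi^t_{a,j}}+(\text{terms with no pole along }z_0=z_t).
$$
Integrating by parts $j$ times in $z_0$, we obtain
$$
\rho_t\mu^{0t}P_t^\sharp=\pm\sum_{a,j}\phi^t_{a,j}\frac{\partial}{\partial\phi^t_{a,j}}.
$$
The sign depends only on the convention for the shift $[1]$; it is the same for all $t$ by $S_n$-equivariance. The sum on the right counts the weight of the factor $t$. Summing over $t$ gives $[\Phi m]=\pm k[m]$.
\end{proof}

\subsection{Trace map on chiral Weyl algebras}
Let $\mathbf p:C(\cB)\to C_0=C(\omega)$ be the projection. Let $\mathbf e=\sum x^ie_i$ be the general harmonic field, where $e_i$ is a homogeneous basis of $\HH$ and $x^i\in\OBV$ are the dual coordinates. With $\partial_{\mathbf e}=\sum x^i\partial_{e_i}$, define
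$$
\ev:C(\cB)\to\OBV,\qquad\ev(c)=\sum_{k\ge0}\frac1{k!}\tr_\omega\,\mathbf p(\partial_{\mathbf e}^kc).
$$
This map sends $C_k$ to homogeneous polynomials of degree $k$. We have
\begin{equation}\label{ev}
\ev\circ d=0,\qquad\ev\circ\partial_e=\partial_e\circ\ev\quad(e\in\HH).
\end{equation}
The first identity holds because $\partial_{\mathbf e}$, $\mathbf p$ and $\tr_\omega$ are chain maps. The second follows by differentiating $\exp(\partial_{\mathbf e})$ in $x^i$.

\begin{prop}\label{comm}
The map $\ev:(C(\cB),d)\to(\OBV,0)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
In weight $0$ this is (T). Let $k\ge1$, and let $c\in H(C_k)$ satisfy $\ev(c)=0$. By \eqref{ev}, $\ev(\partial_ec)=0$ for all $e\in\HH$. By induction on $k$ we get $\partial_ec=0$, so $c=0$ by Proposition \ref{ward}.

For surjectivity, take homogeneous $f_1,\dots,f_k\in\HH$. The chain $f_1\boxtimes\dots\boxtimes f_k\in V_k$ is $\dbar$-closed and has no poles, so it is a cycle. By (T), its image is a nonzero multiple of $\prod_i\int_X\langle\mathbf e,f_i\rangle$. By Serre duality these products span the polynomials of degree $k$.
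\end{proof}

\begin{thm}\label{main}
The map
$$
\Tr=\ev\circ\cW:(\tilde C^{\mathrm{ch}}(X,\cA_E)_{\cQ},d^{\mathrm{ch}})\longrightarrow(\OBV,-\DBV)
$$
is a chain map and a quasi-isomorphism.
\end{thm}

\begin{proof}
By \eqref{ev}, $\ev\circ(d-\Lambda)=-\DBV\circ\ev$. Filter $C(\cB)$ by weight and $\OBV$ by polynomial degree. Both filtrations are increasing and exhaustive and start at $0$, and $\Lambda$ and $\DBV$ lower them. The associated graded map of
$$
\ev:(C(\cB),d-\Lambda)\to(\OBV,-\DBV)
$$
is therefore the quasi-isomorphism of Proposition \ref{comm}. So this map is a quasi-isomorphism, and Corollary \ref{wick} completes the proof.
\end{proof}

\begin{rem}\label{same}
With the same kernel and normalizations, $\Tr$ is the map $\Tr_{\mathrm{ch}}$ of \cite[Section 5.3]{Gui}. Indeed, let $v=\vec\mu_{\cA_E}(\tilde v)$ be an iterated chiral product, where $\tilde v$ is a section of $(\cL^\flat)^{\boxtimes T}(*\Delta_T)_{\cQ}$. Since $\cW$ intertwines the products and $w$ fixes $\cL^\flat$, we get $w(v)=\vec\mu_{\cB}(G_T\tilde v)$. This is the formula by which Gui defines his normal ordering map $\cW^{\mathbf v}$. His operator $e^{P_{\mathbf{sing}}}$ is $G_T$, so his $\cW_{\mathrm{ch}}$ is our $\cW$, and he composes it with the same map $\ev$.
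\end{rem}

\section{An example}

We show how self-loops arise from $w$. Let $a,b$ be local holomorphic sections of $E$ with $\langle a,b\rangle=\kappa\,dz$ for a constant $\kappa$. Their normally ordered product in $\cA_E$ is defined by
$$
\mu_{\cA_E}\Big(\frac{a\boxtimes b}{z_1-z_2}\Big)={:}ab{:}+\kappa\,\mu_\omega\Big(\frac{dz_1\boxtimes dz_2}{(z_1-z_2)^2}\Big).
$$
By \eqref{ope} we may write $P_{12}(a\boxtimes b)=\big(\frac{\kappa}{z_1-z_2}+q(z_1,z_2)\big)dz_1\boxtimes dz_2$ with $q$ smooth. Applying $w$, which replaces $\mu_{\cA_E}$ by $\mu_P$, gives
$$
w({:}ab{:})=ab+q(z,z)\,dz.
$$
So for a $(0,1)$-form $\nu$ supported in the chart, the constant term of $\Tr(\nu\,{:}ab{:})$ is $\tr_\omega(\nu\,q(z,z)\,dz)$. This is the self-loop term in the current insertion of \cite[Section 6.1]{Gui}, which is matched there with Fay's formula for the variation of analytic torsion.

\end{document}
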